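# The Separable Fraction of the Bell Experiment at Every Visibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability model of the Bell experiment is not Bell-separable. We determine how large a part of it is separable when the photon pairs have visibility $v$ and the polarizers may be set to any angle. This fraction is
$$w(v)=\inf_{n\ge 1}\, n\Big(1-v\cos\frac{\pi}{2n}\Big).$$
The chained Bell inequalities were known to give this expression as an upper bound. We construct hidden-variable models that attain it for every $v$. Hence no other Bell inequality, with any number of polarizer angles, gives a better bound. It follows that the best statistically local hidden variable predicts an outcome with probability exactly $\frac12(1+w(v))$. For arbitrary spin directions the formula for $w(v)$ remains valid on infinitely many open intervals of visibilities.

**Keywords:** Bell experiment, separability, hidden variables, local content, chained Bell inequality, Werner state.

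## 1. Introduction

Bell [2] showed that the correlations of a singlet pair cannot be explained by a common cause together with local responses. Van Hee, Van Berkel and De Graaf [1] give an explicit probability model for the optical version of his experiment. In their model the detector settings are random variables, and Born's rule supplies the conditional probabilities. They prove that no hidden variable that is independent of the settings makes this model separable. They conclude that every such extension is non-deterministic or non-local.

Both statements are qualitative, and both concern ideal pairs. A real source has a visibility $v<1$, which raises two questions.

1. Which fraction of the pairs can be described by a separable model? This fraction is the *local content* of Elitzur, Popescu and Rohrlich [3].
2. How well can a statistically local hidden variable predict an outcome?

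Upper bounds come from the chained Bell inequalities [4, 5]. With $n$ settings per detector, the quantum value of the chain is
$$I_n(v)=n\Big(1-v\cos\frac{\pi}{2n}\Big). \tag{1.1}$$
Barrett, Kent and Pironio [6] showed that this value bounds the local content. Colbeck and Renner [7] and Stuart et al. [8] showed that it bounds predictability, and [8] tests the bound experimentally.

Less is known about models that attain these bounds. The local content of all pure two-qubit states is known [9]. For the noisy singlet with polarizers, Krivine's theorem [10] gives a fully separable model for $v\le 1/\sqrt2$, as observed by Acín, Gisin and Toner [11]. For larger $v$, lower bounds are usually obtained by mixing a separable noisy state with the pure singlet [12, 13]. For polarizers this gives $(1-v)/(1-1/\sqrt2)$. Bell's own sign model, which saturates every chained inequality [14], does much better at high visibility, but it meets the bound $\min_n I_n(v)$ only at isolated values of $v$. To our knowledge, the exact answer was not known on any interval inside $(1/\sqrt2,1)$.

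In this paper we answer both questions for all $v$. Section 2 collects the definitions and Section 3 describes the quantum model. Section 4 presents three separable models. Two are known. The third is new: it saturates two consecutive chained inequalities, with slopes that no mixture of the other two provides. In Section 5 we state and prove the results. Appendix A contains a trigonometric estimate, and Appendix B a construction on the sphere.

## 2. The Basics of Hidden-Variable Models

We follow the terminology of [1].

- The *settings* are polarizer angles $\alpha,\beta$, taken modulo $\pi$. The *outcomes* are $X,Y\in\{-1,1\}$. A *model* is a conditional probability $p(x,y\mid\alpha,\beta)$.

- An *extension* of $p$ with a hidden variable $\lambda$ is a representation
$$p(x,y\mid\alpha,\beta)=\int_\Lambda p(x,y\mid\alpha,\beta,\lambda)\,d\rho(\lambda).$$
The probability measure $\rho$ does not depend on the settings (*measurement independence*). The space $\Lambda$ is arbitrary.

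- A model is *no-signalling* if the distribution of $X$ does not depend on $\beta$ and that of $Y$ does not depend on $\alpha$. An extension is *statistically local* if this holds for each $\lambda$.

- A model is *separable* if it has an extension of the form $p_1(x\mid\alpha,\lambda)\,p_2(y\mid\beta,\lambda)$. By adding two uniform random variables to $\lambda$, we may take $p_1$ and $p_2$ to be deterministic. Mixtures of separable models are separable.

- The *separable fraction* of a no-signalling model $p$ is the supremum of all $w\in[0,1]$ for which some separable model $p_{\rm sep}$ satisfies
$$p(x,y\mid\alpha,\beta)\ \ge\ w\,p_{\rm sep}(x,y\mid\alpha,\beta)\qquad\text{for all }x,y,\alpha,\beta. \tag{2.1}$$
If $w<1$, the remainder $(p-w\,p_{\rm sep})/(1-w)$ is again a no-signalling model.

- The *predictability* of $X$ at setting $\alpha$, in a statistically local extension, is
$$\int_\Lambda\max_x \mathbb P[X=x\mid\alpha,\lambda]\,d\rho(\lambda)=\frac12+\frac12\int_\Lambda\big|\mathbb E[X\mid\alpha,\lambda]\big|\,d\rho(\lambda). \tag{2.2}$$

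## 3. A Quantum Mechanical Model with Noise

The source emits the Werner state: the singlet with probability $v$, and the maximally mixed state otherwise. Born's rule gives
$$p_v(x,y\mid\alpha,\beta)=\tfrac14\big(1-v\,xy\cos2(\alpha-\beta)\big). \tag{3.1}$$
The model of [1] is the case $v=1$. Both marginals are uniform. With $d=2(\beta-\alpha)/\pi$, the probability of equal outcomes is
$$h_v(d)=\tfrac12(1-v\cos\pi d). \tag{3.2}$$
Note that $I_n(v)=2n\,h_v\big(\tfrac1{2n}\big)$. We write $w(v)$ for the separable fraction of $p_v$.

We first determine which chain is best at a given visibility. The function $\phi(r)=r\cos\frac{\pi}{2r}$ is strictly concave for $r\ge1$, and its derivative decreases to $1$. Hence the numbers
$$v_n=\frac1{\phi(n+1)-\phi(n)},\qquad n\ge1,$$
increase to $1$. Put $v_0=0$. Since $I_{n+1}(v)-I_n(v)=1-v/v_n$, we have
$$\min_m I_m(v)=I_n(v)\qquad\text{for } v_{n-1}\le v\le v_n. \tag{3.3}$$
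At the *breakpoint* $v_n$, the chains with $n$ and $n+1$ settings tie. Table 1 lists the first breakpoints.

| $n$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $v_n$ | 0.7071 | 0.8447 | 0.9112 | 0.9436 | 0.9613 |
| $I_n(v_n)$ | 1 | 0.8054 | 0.6326 | 0.5129 | 0.4288 |

*Table 1. The first breakpoints, rounded to four decimals.*

At the first breakpoint we use a published result.

**Krivine's theorem** [10]. *There are a probability space and functions $f_\lambda,g_\lambda$ with values in $[-1,1]$ such that $\int f_\lambda(s)\,g_\lambda(t)\,d\rho(\lambda)=\cos(s-t)/\sqrt2$ for all real $s,t$.*

An explicit form is given in [15, Theorem 11]. Multiplying both responses by a common random sign makes the marginals uniform. Hence $p_{1/\sqrt2}$ is separable [11].

## 4. Three Separable Models

As in [14, 16], we obtain separable models by randomly rotating a pair of antipodal colourings. Let $f,g:\mathbb R\to\{-1,1\}$ satisfy $f(u+1)=-f(u)$ and $g(u+1)=-g(u)$. The hidden variable consists of a uniform $u\in[0,2)$ and an independent fair sign $\sigma$. The outcomes are
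$$X=f(u+2\sigma\alpha/\pi),\qquad Y=-g(u+2\sigma\beta/\pi).$$
The marginals are uniform, and $\mathbb P[X=Y]$ equals
$$D(d)=\frac14\int_0^1\Big(|f(u)-g(u+d)|+|g(u)-f(u+d)|\Big)\,du. \tag{4.1}$$

Both $D$ and $h_v$ are even and have period $2$. They satisfy $D(1-d)=1-D(d)$ and $h_v(1-d)=1-h_v(d)$. Therefore the single condition
$$w\,D(d)\le h_v(d)\qquad\text{for }0\le d\le1 \tag{4.2}$$
also gives $w(1-D)\le1-h_v$, and so implies (2.1) for $p_v$. The same holds for mixtures of such models.

For the rest of this section fix $n\ge2$, and put
$$k=2n+1,\qquad d_+=\frac1{k-1},\qquad d_-=\frac1{k+1},\qquad \Delta=d_+-d_-=\frac2{k^2-1},\qquad \delta=\frac{\Delta}{2k}.$$
The points $d_+$ and $d_-$ are the link lengths of the chains with $n$ and $n+1$ settings. We write $y_+=\max(y,0)$ for a real expression $y$.

### 4.1. Two Square Waves

The first model is Bell's: $f(u)=g(u)=(-1)^{\lfloor u\rfloor}$. It has
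$$D_1(d)=d\qquad(0\le d\le1). \tag{4.3}$$

The second model is $f(u)=(-1)^{\lfloor ku\rfloor}$ with $g=-f$. Such dilated square waves occur in [10] and [16]. Here $D_2(d)$ is the distance from $kd$ to the nearest odd integer, so
$$D_2(d)\le|kd-1|. \tag{4.4}$$

### 4.2. A Square Wave with Displaced Jumps

The third model moves the jumps of the second. Define
$$e_r=(-1)^r\,(k-2r)\,\frac\Delta4\qquad(0\le r\le k).$$
Since $k$ is odd, $e_k=e_0$, and we extend $e_r$ with period $k$. Put
$$s_r=\frac rk+e_r,\qquad t_r=\frac rk-e_r .$$
Both sequences are increasing, because $|e_{r+1}-e_r|\le(k-1)\Delta/2=d_-<1/k$. Define
$$f=(-1)^r\ \text{ on }[s_r,s_{r+1}),\qquad g=(-1)^{r+1}\ \text{ on }[t_r,t_{r+1}).$$
Both functions change sign under $u\mapsto u+1$. We show that the resulting function $D_3$ satisfies
$$\begin{aligned}
D_3(d)&\le d+k\,(d_--\delta-d)_+ &&\text{for }0\le d\le1/k,\\
D_3(d)&\le kd-1+k\,(d_+-\delta-d)_+ &&\text{for }d\ge1/k .
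\end{aligned} \tag{4.5}$$

Put $\ell_\pm=\frac1k\pm\frac\Delta2$. A direct calculation gives $\ell_\pm=d_\pm-\delta$. For $0\le r\le k-1$ we have $e_r+e_{r+1}=(-1)^r\Delta/2$, and hence
$$t_{r+1}-s_r=\frac1k-(-1)^r\frac\Delta2,\qquad s_{r+1}-t_r=\frac1k+(-1)^r\frac\Delta2 . \tag{4.6}$$
So $k$ of these $2k$ gaps equal $\ell_-$, and the other $k$ equal $\ell_+$.

Let $\chi[a,b](u)=\mathbf 1_{u\ge a}-\mathbf 1_{u\ge b}$. Its $L^1$-norm is $|b-a|$. We have
$$\begin{aligned}
f(u)-g(u+d)&=2\sum_{r\in\mathbb Z}(-1)^r\,\chi[s_r,\,t_{r+1}-d](u),\\
g(u)-f(u+d)&=2\sum_{r\in\mathbb Z}(-1)^{r+1}\,\chi[t_r,\,s_{r+1}-d](u).
\end{aligned} \tag{4.7}$$
Indeed, in each line the two sides have the same jumps, so they differ by a constant. Both sides change sign under $u\mapsto u+1$, so that constant is zero.

Substituting (4.7) in (4.1) and using the triangle inequality, we obtain
$$D_3(d)\le\tfrac k2\,|d-\ell_-|+\tfrac k2\,|d-\ell_+| . \tag{4.8}$$
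Since $\frac k2(\ell_-+\ell_+)=1$, this gives the second line of (4.5).

For the first line we use a cancellation. In the second sum of (4.7), the terms $r=-1$ and $r=0$ both belong to gaps of length $\ell_+$. Their sum is
$$\chi[t_{-1},s_0-d]-\chi[t_0,s_1-d]=\chi[t_{-1},t_0]-\chi[s_0-d,s_1-d],$$
and $t_0-t_{-1}=s_1-s_0=\frac1k-d_-$. Regrouping in this way in every period gives
$$D_3(d)\le\tfrac k2\,|d-\ell_-|+\tfrac{k-2}2\,|d-\ell_+|+\tfrac1k-d_- .$$
For $d\le\ell_+$ the right-hand side equals
$$d+k(\ell_--d)_++\Big(\tfrac{k-1}2\Delta-d_-\Big).$$
The last bracket is zero, which completes the proof of (4.5).

The bounds for all three models take the value $d$ at $d=d_-$ and at $d=d_+$. They differ in their slopes there, as shown in Table 2.

| model | slope at $d_-$ | slope at $d_+$ |
|---|---|---|
| $D_1$ | $1$ | $1$ |
| $D_2$ | $-k$ | $k$ |
| $D_3$ | $1$ | $k$ |

*Table 2. Slopes of the bounds (4.3), (4.4) and (4.5).*

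## 5. The Noisy Model Extended with Hidden Variables

In this section we prove three results.

1. **Separable fraction.** For every $v\in[0,1]$,
$$w(v)=\inf_{n\ge1}\,n\Big(1-v\cos\frac\pi{2n}\Big), \tag{5.1}$$
and this fraction is attained.

2. **Determinism.** In every statistically local extension of $p_v$, the predictability of each outcome is at most $\frac12(1+w(v))$. One extension attains this value for all settings of both detectors simultaneously.

3. **Arbitrary spin directions.** Let $W(v)$ be the separable fraction of the Werner state when all projective qubit measurements are allowed. For every $n\ge2$ we have $W(v)=w(v)=I_n(v)$ on an open interval around
$$v_n^*=\frac1{\cos\theta+\theta\sin\theta},\qquad\theta=\frac\pi{2n}. \tag{5.2}$$

The upper bounds in these statements are due to [6–8]. The contribution of this paper is that they are attained.

### 5.1. The Chained Bound

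We recall the argument of [6–8]. Fix $\alpha$ and $n$, and put $\alpha_j=\alpha+j\pi/(4n)$ for $0\le j\le2n-1$. Even indices are settings of the first detector and odd indices are settings of the second. For a model $p$ define
$$S(p)=\sum_{j=0}^{2n-2}\mathbb P\big[X=Y\mid\text{settings }\alpha_j,\alpha_{j+1}\big]+\mathbb P\big[X\ne Y\mid\text{settings }\alpha_0,\alpha_{2n-1}\big].$$
By (3.2), $S(p_v)=I_n(v)$.

Let $p$ be no-signalling. Put $m_j=\mathbb E[X\mid\alpha_j]$ for even $j$, and $m_j=-\mathbb E[Y\mid\alpha_j]$ for odd $j$. The $j$-th term of the sum is at least $\frac12|m_j-m_{j+1}|$, and the last term is at least $\frac12|m_0+m_{2n-1}|$. The triangle inequality gives
$$S(p)\ge|m_0|=\big|\mathbb E[X\mid\alpha]\big| . \tag{5.3}$$

A separable model is a mixture of models with $|m_0|=1$, so $S(p_{\rm sep})\ge1$. Since $S$ has non-negative coefficients, (2.1) implies
$$w(v)\le I_n(v)\qquad\text{for all }n. \tag{5.4}$$
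In particular $w(1)=0$, which is (5.1) for $v=1$.

### 5.2. Bell Separability

On $[v_{n-1},v_n]$ both $p_v$ and $I_n(v)$ are affine in $v$. Suppose that (2.1) holds with $w=I_n(v)$ at both endpoints. By mixing the two separable models, it then holds throughout the interval. By (3.3) and (5.4), it therefore suffices to treat the breakpoints.

The model $p_0$ is separable, and Krivine's theorem covers $v_1$. So let $n\ge2$, $v=v_n$ and $w=I_n(v)=I_{n+1}(v)$. We use the notation of Section 4 and define $G=h_v/w$. Then
$$G(d_+)=d_+,\qquad G(d_-)=d_-,\qquad G''(d)=C\cos\pi d\quad\text{with } C=\frac{\pi^2v}{2w}>0 .$$
So $G$ is convex on $[0,\frac12]$ and concave on $[\frac12,1]$, and $G''$ is decreasing. By (4.2), we need a mixture $D$ with $D\le G$ on $[0,1]$.

We choose the weights so that the slopes of Table 2 combine to the slopes of $G$:
$$\eta=d_-\big(1-G'(d_-)\big),\qquad\kappa=d_+\big(G'(d_+)-1\big),\qquad\mu=\kappa-\eta . \tag{5.5}$$
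Appendix A proves that
$$\eta>0,\qquad\mu>0,\qquad\kappa<1,\qquad k^2\mu\le\Delta\,G''(d_+). \tag{5.6}$$
Hence
$$D=(1-\kappa)D_1+\eta D_2+\mu D_3$$
belongs to a mixture of separable models. Let $T_\pm$ be the tangent line of $G$ at $d_\pm$. By (5.5),
$$T_-(d)=(1-\eta)d+\eta(1-kd),\qquad T_+(d)=(1-\kappa)d+\kappa(kd-1).$$
Now (4.3), (4.4) and (4.5) give
$$\begin{aligned}
D(d)&\le T_-(d)+\mu k\,(d_--\delta-d)_+ &&\text{for }0\le d\le1/k,\\
D(d)&\le T_+(d)+\mu k\,(d_+-\delta-d)_+ &&\text{for }1/k\le d\le\tfrac12 .
\end{aligned} \tag{5.7}$$

**The range $0\le d\le\frac12$.** The two lines of (5.7) are treated alike. If $d\ge d_\pm-\delta$, the last term vanishes, and $T_\pm\le G$ by convexity.

Otherwise write $d=d_\pm-y$ with $y>\delta$. On $[0,d_+]$ we have $G''\ge G''(d_+)$. Using $y^2\ge4\delta(y-\delta)$, $\delta=\Delta/(2k)$ and (5.6), we find
$$G(d)-T_\pm(d)\ \ge\ \tfrac12G''(d_+)\,y^2\ \ge\ \frac{\Delta\,G''(d_+)}{k}\,(y-\delta)\ \ge\ \mu k\,(y-\delta).$$
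So $D(d)\le G(d)$ in this case too.

**The range $\frac12\le d\le1$.** Here we only use $D_2,D_3\le1$, which gives $D(d)\le(1-\kappa)d+\kappa$. Since $G$ is concave, it suffices to compare this affine function with $G$ at the two endpoints. At $d=\frac12$, since $k\ge5$,
$$G(\tfrac12)\ge T_+(\tfrac12)=\tfrac12+\tfrac{k-3}2\,\kappa\ge\tfrac12(1+\kappa).$$
At $d=1$ we need $G(1)=(1+v)/(2w)\ge1$. Since $v\ge v_2>0.8$, we have
$$w\le I_2(v)=2-\sqrt2\,v<0.87<\tfrac12(1+v).$$

Thus $D\le G$ on $[0,1]$. This proves (5.1).

### 5.3. Determinism

Consider a statistically local extension of $p_v$. Apply (5.3) for each $\lambda$ and integrate over $\lambda$. This gives
$$\int_\Lambda\big|\mathbb E[X\mid\alpha,\lambda]\big|\,d\rho(\lambda)\le I_n(v)\qquad\text{for all }n.$$
By (2.2) and (5.1), the predictability of $X$ is at most $\frac12(1+w(v))$. The same holds for $Y$.

For the converse, take the decomposition of Section 5.2, with deterministic responses in the separable part. With probability $w(v)$, let $\lambda$ be the hidden variable of that part. With the remaining probability, let $\lambda$ take one extra value, for which the outcomes follow the no-signalling remainder. This extension is statistically local. Its predictability is at least $w(v)+\frac12(1-w(v))$ at every setting, which proves the second result.

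This makes the dichotomy of [1] exact. In a statistically local extension, the hidden variable determines a given outcome with probability at most $w(v)$, and that probability can be reached.

### 5.4. Arbitrary Spin Directions

The settings are now unit vectors $\mathbf a,\mathbf b\in S^2$, and the model is $\frac14(1-v\,xy\,\mathbf a\cdot\mathbf b)$. The polarizer settings form one great circle, so $W(v)\le w(v)\le I_n(v)$.

Let $f,g:S^2\to\{-1,1\}$ be odd almost everywhere, and let $R$ be a uniformly random rotation. Put $X=f(R\mathbf a)$ and $Y=-g(R\mathbf b)$. Then $\mathbb P[X=Y]$ is a function $D(d)$ of the angle $\pi d$ between $\mathbf a$ and $\mathbf b$. Condition (4.2) is again sufficient for (2.1). If $f=g$ is a hemisphere colouring, then $D(d)=d$.

Fix $n\ge2$, and put $\theta=\pi/(2n)$ and $d_+=1/(2n)$. Appendix B constructs two further pairs of colourings. Their functions $D^{<}$ and $D^{>}$ are smooth near $d_+$ and satisfy
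$$D^{<}(d_+)=D^{>}(d_+)=d_+,\qquad (D^{<})'(d_+)<1<(D^{>})'(d_+). \tag{5.8}$$
Both functions are bounded. So on all of $[0,1]$, each exceeds its tangent at $d_+$ by at most $c'(d-d_+)^2$, for some constant $c'$.

Let $G_v=h_v/I_n(v)$, and let $T_v$ be its tangent at $d_+$. Then $G_v(d_+)=d_+$ for all $v$. At $v=v_n^*$ we have $G_v'(d)=\sin(\pi d)/\sin\theta$, so that $T_v(d)=d$ and
$$G_v(1)=\frac1{2n}+\frac1\pi\cot\frac\theta2>1 .$$
For $n=2$ this value is $\frac14+(1+\sqrt2)/\pi>1.01$. For $n\ge3$ the second term alone exceeds $1$.

Since $G_v$ is strictly convex on $[0,\frac12]$ and concave on $[\frac12,1]$, it follows that $G_v>T_v$ on $[0,1]$, except at $d_+$. Moreover $G_v''(d_+)>0$. By continuity there is a $c>0$ such that, for all $v$ near $v_n^*$,
$$G_v(d)-T_v(d)\ge c\,(d-d_+)^2\qquad(0\le d\le1).$$

For such $v$, mix the hemisphere model with weight $1-\eta$ and one of the models of (5.8) with weight $\eta$. Choose that model and $\eta$ so that the mixture $D$ has slope $G_v'(d_+)$ at $d_+$. Then $\eta\to0$ as $v\to v_n^*$. As soon as $\eta c'\le c$, we have
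$$D\le T_v+\eta c'(d-d_+)^2\le G_v .$$
Hence $W(v)\ge I_n(v)$, which proves the third result.

## 6. Conclusions

The non-separability proved in [1] has an exact quantitative form. For polarizer measurements on pairs of visibility $v$, the separable fraction is the piecewise linear function (5.1). It equals $1$ up to $v=1/\sqrt2$, it equals $2-\sqrt2\,v$ up to $v_2\approx0.8447$, and it decreases to $0$ at $v=1$. The same function gives the largest predictability that is compatible with statistical locality. For a source described by (3.1), the best chained test is therefore optimal among all polarizer tests, for both questions of Section 1.

For arbitrary spin directions our result is partial. The formula holds on open intervals around the points $v_n^*$, but we do not estimate their lengths. It cannot hold for all $v$, because non-coplanar settings violate a Bell inequality slightly below $v=1/\sqrt2$ [18]. The value of $W(v)$ between these intervals remains open.

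## Appendix A. Proof of the Bounds on the Weights

We prove (5.6) in three steps. Put $z=\pi\Delta/2=\pi/(k^2-1)$ and $\tau=\tan kz$. Since $k\ge5$,
$$z\le\frac\pi{24},\qquad\frac\pi k<kz\le\frac{5\pi}{24}<\frac\pi4 .$$

**Step 1: compute $\mu$.** The function $G(d)-d$ vanishes at $d_\pm$. Integration by parts gives
$$G'(d_+)-1=\frac1\Delta\int_{d_-}^{d_+}(u-d_-)\,G''(u)\,du,\qquad 1-G'(d_-)=\frac1\Delta\int_{d_-}^{d_+}(d_+-u)\,G''(u)\,du .$$
In particular $\eta>0$. Since $d_++d_-=k\Delta$ and $2d_+d_-=\Delta$, it follows from (5.5) that
$$\mu=\int_{d_-}^{d_+}(ku-1)\,G''(u)\,du .$$
Substitute $u=k\Delta/2+y$ with $|y|\le\Delta/2$. Then $ku-1=ky+\Delta/2$ and $G''(u)=C\cos(kz+\pi y)$. Hence
$$\mu=\frac{2C}{\pi^2}\Big(z\sin z\cos kz-k\sin kz\,(\sin z-z\cos z)\Big). \tag{A.1}$$

**Step 2: show that $\mu>0$ and $\kappa<1$.** We have
$$\sin z-z\cos z=\int_0^z y\sin y\,dy\le\tfrac12z^2\sin z .$$
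So the bracket in (A.1) is at least $z\sin z\cos kz\,(1-\frac12kz\tau)$. This is positive because $kz<\pi/4$.

Next, $G'(d)$ is proportional to $\sin\pi d$, and $G'(d_-)<1$. Therefore
$$G'(d_+)<\frac{\sin\pi d_+}{\sin\pi d_-}<\frac{d_+}{d_-}\le\frac32 ,$$
and so $\kappa<\frac18$.

**Step 3: show that $k^2\mu\le\Delta\,G''(d_+)$.** We have $\pi d_+=(k+1)z$ and $\pi=(k^2-1)z$. Hence
$$\Delta\,G''(d_+)=\frac{2C}{\pi^2}\,(k^2-1)\,z^2\cos\big((k+1)z\big).$$
After division by $(2C/\pi^2)\,z^2\cos kz$, the claim becomes
$$k^2\,\frac{\sin z}z-k^3\tau\,\frac{\sin z-z\cos z}{z^2}\ \le\ (k^2-1)(\cos z-\tau\sin z). \tag{A.2}$$

Since $kz<1$,
$$\sin z-z\cos z\ge\frac{z^3}3\Big(1-\frac{z^2}{10}\Big)\ge\frac{z^3}3\Big(1-\frac1{k^2}\Big).$$
So the left-hand side of (A.2) is at most $k^2-\frac13\pi k\tau$. The right-hand side is at least
$$(k^2-1)\big(1-\tfrac12z^2-\tau z\big)=k^2-1-\tfrac12\pi z-\pi\tau .$$
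It therefore suffices to show that
$$1+\tfrac12\pi z\le\pi\tau\big(\tfrac k3-1\big).$$
Here the left-hand side is at most $1+\pi^2/48<1.21$. Since $\tau\ge kz>\pi/k$, the right-hand side is at least $\pi^2(\frac13-\frac1k)\ge2\pi^2/15>1.31$. This proves (5.6).

## Appendix B. Colourings of the Sphere

We construct the models of (5.8). They are hemispheres with a wavy boundary, in the spirit of the cogwheel colourings of [16, 17]. Here the boundary is chosen so that the chained inequality stays exactly saturated.

Let $\theta=\pi/(2n)$ and $e(\varphi)=(\cos\varphi,\sin\varphi,0)$. Let $Z(t)$ and $N(t)$ be the rotations through $t$ about the third and the first coordinate axis.

**Step 1: define the colourings.** For $m=\pm2n$ and small $\varepsilon>0$, put
$$R_t=Z(mt)\,N(\varepsilon)\,Z\big((1-m)t\big).$$
Since $2m\theta=\pm2\pi$, we have
$$R_{t+2\theta}=R_t\,Z(2\theta). \tag{B.1}$$
The closed curves $\gamma_0(t)=R_te(0)$ and $\gamma_1(t)=R_te(\theta)$ therefore satisfy $\gamma_i(t+\pi)=-\gamma_i(t)$. For $\varepsilon=0$ both are the equator. For small $\varepsilon$ they are smooth graphs over the equator.

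Let $f=1$ above $\gamma_0$ and $g=1$ above $\gamma_1$, with value $-1$ below. Both colourings are odd away from these curves.

For a rotation $R$, let $F_j(R)$ be the latitude of $Re(j\theta)$ minus the latitude of $\gamma_{j\bmod2}$ at the same longitude. (At a pole, use any longitude.) The sign of $F_j(R)$ is the colour of the $j$-th point of the chain, taken from $f$ for even $j$ and from $g$ for odd $j$. By (B.1), every $F_j$ vanishes on the two closed curves
$$\Gamma=\{R_t\},\qquad\Gamma'=\{R_tN(\pi)\}$$
in $SO(3)$.

**Step 2: show that $D(d_+)=d_+$.** Choose a thin tube around the circle $\{Z(t)\}$, independent of $\varepsilon$. For small $\varepsilon$, the inverse function theorem shows that every $R$ in this tube has the form $R_tQ$. Here $Q$ is a rotation through a small angle $r$ about a horizontal axis $e(\psi)$.

The function $F_j(R_tQ)$ is smooth in $(t,Q,\varepsilon)$, and it vanishes for $r=0$. Comparing with $\varepsilon=0$, we obtain uniformly
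$$F_j(R_tQ)=\arcsin\big(\sin r\,\sin(j\theta-\psi)\big)+O(\varepsilon r).$$
Among the indices $j$ modulo $2n$, all but at most one satisfy $|\sin(j\theta-\psi)|\ge\sin(\theta/2)$. For small $\varepsilon$, the sign of $F_j$ therefore agrees with that of $\sin(j\theta-\psi)$, except possibly at the index nearest to a zero of this sinusoid. Whatever the sign at that index, exactly one of the $2n$ links $(j,j+1)$, $0\le j<2n$, joins different colours.

The same argument applies in a tube around $\{Z(t)N(\pi)\}$, with $j$ replaced by $-j$. Outside the two tubes, the heights of the points $Re(j\theta)$ sample a sinusoid whose amplitude is bounded below. There $F_j$ differs from the latitude by $O(\varepsilon)$, so the conclusion is the same.

Thus, for almost every $R$, exactly one link joins different colours. Each link does so with probability $D(d_+)$. Hence $D(d_+)=1/(2n)=d_+$.

**Step 3: compute $D'(d_+)$.** Put
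$$U=\{R:f(Re(0))=1\},\qquad V_\varphi=\{R:g(Re(\varphi))=1\}=V_0\,Z(-\varphi).$$
Both sets have probability $\frac12$, so $D(\varphi/\pi)=1-2\,\mathbb P[U\cap V_\varphi]$.

For $\varepsilon=0$, the surfaces $\partial U$ and $\partial V_\theta$ meet transversally in the two circles $\{Z(t)\}$ and $\{Z(t)N(\pi)\}$. For small $\varepsilon$ they therefore meet transversally in exactly two closed curves. By Step 1 these are $\Gamma$ and $\Gamma'$. Transversality also shows that $D$ is smooth near $d_+$.

Let $\omega_1,\omega_2,\omega_3$ be the left-invariant forms on $SO(3)$, that is, the components of the angular velocity in the moving frame. The uniform measure is a constant multiple of $\omega_1\wedge\omega_2\wedge\omega_3$, and $d\omega_3=-\omega_1\wedge\omega_2$.

As $\varphi$ varies, $V_\varphi$ is carried along the vector field dual to $\omega_3$. Hence $D'(d_+)$ is a constant multiple of the flux of this field through $\partial V_\theta\cap U$. By Stokes' theorem that flux is, up to a constant factor,
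$$\int_{\partial V_\theta\cap U}\omega_1\wedge\omega_2=-\oint_{\Gamma\cup\Gamma'}\omega_3 .$$

Along $\Gamma$ we have $\omega_3=(1-m+m\cos\varepsilon)\,dt$, and along $\Gamma'$ we have the negative of this. The boundary orientations do not change for small $\varepsilon$. So $D'(d_+)$ equals $1-m+m\cos\varepsilon$ times a constant that does not depend on $\varepsilon$. For $\varepsilon=0$ we have $D(d)=d$, so the constant is $1$:
$$D'(d_+)=1-m\,(1-\cos\varepsilon).$$
The choices $m=2n$ and $m=-2n$ give $D^{<}$ and $D^{>}$. This proves (5.8).
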